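\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\qed}{\hfill$\Box$\medskip}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Extremal solutions with singular nonlinearity and advection:\\ regularity in the optimal dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u^*$ be the extremal solution of the Dirichlet problem for $-\Delta u+c(x)\cdot\nabla u=\lambda f(u)$, where $f$ is positive, nondecreasing, convex and blows up at $1$. For every smooth bounded domain of $\R^n$ and every smooth field $c$, we prove that $u^*$ is regular if $n=2$, or if $n\le6$ and $\int_0^1f=\infty$. Both dimensions are optimal. The first result answers a question of Luo, Ye and Zhou. The second needs no Crandall--Rabinowitz condition and solves an open problem of Bruera and Cabr\'e. We also show that stable solutions satisfy a universal interior Lipschitz estimate exactly when $n\le6$, and we find the optimal dimension under the sole growth condition $\limsup_{t\to1}(1-t)^pf(t)>0$, for $p=1$, $p=2$ and all real $p\ge3$.
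\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a smooth bounded domain and let $c\in C^\infty(\overline\Omega,\R^n)$. This paper concerns the problem
\begin{equation}\tag{$P_\lambda$}
\left\{\begin{aligned}
-\Delta u+c(x)\cdot\nabla u&=\lambda f(u)&&\text{in }\Omega,\\
u&>0&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
with $\lambda>0$, under the assumption
\begin{equation}\tag{$H$}
f\in C^2([0,1)),\qquad f>0,\quad f'\ge0,\quad f''\ge0,\qquad \lim_{t\to1^-}f(t)=\infty .
\end{equation}
We write $F(t)=\int_0^tf$. A solution is \emph{regular} if $\sup_\Omega u<1$; it then belongs to $C^2(\overline\Omega)$.

\begin{definition}
A $C^2$ solution of $-\Delta u+c\cdot\nabla u=f(u)$ in a domain is \emph{stable} if some positive $C^2$ function $\varphi$ satisfies $-\Delta\varphi+c\cdot\nabla\varphi\ge f'(u)\varphi$ there.
\end{definition}

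When the principal eigenvalue of the linearized operator is nonnegative, its eigenfunction is such a $\varphi$. The following facts are contained in \cite[Proposition 1]{lyz}.

\begin{proposition}
There is $\lambda^*\in(0,\infty)$ such that $(P_\lambda)$ has a minimal solution $u_\lambda$ for $0<\lambda<\lambda^*$, and no weak solution for $\lambda>\lambda^*$. Each $u_\lambda$ is regular and stable. As $\lambda\uparrow\lambda^*$, $u_\lambda$ increases to a weak solution $u^*$ of $(P_{\lambda^*})$, the \emph{extremal solution}.
\end{proposition}

For convex superlinear nonlinearities that are finite on $[0,\infty)$, the corresponding extremal solution is bounded whenever $n\le9$. This is due to Cabr\'e \& Capella \cite{cc} in the ball, to Cabr\'e, Figalli, Ros-Oton \& Serra \cite{cfrs} in general domains, and to Erneta \cite{e} for operators with variable coefficients. Under $(H)$ boundedness is automatic, and the issue is whether $u^*$ reaches the value $1$.

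The answer depends on the growth of $f$. Take $f(t)=(1-t)^{-p}$ with $p>0$ (the MEMS model is $p=2$), $\Omega=B_1$ and $c=0$. Then $u^*$ is the singular function $1-|x|^{2/(p+1)}$ as soon as
\begin{equation}\label{np}
n\ge n_p:=2+\frac{4p}{p+1}+4\sqrt{\frac p{p+1}};
\end{equation}
see \cite[Remark 1]{lyz}. The number $n_p$ increases from $2$ to $10$ with $p$, and $6<n_1<7<n_2<8<n_3$. Moreover
\begin{equation}\label{an}
n<n_p\iff \frac2{p+1}<\alpha_n:=2-\frac n2+\sqrt{n-1}.
\end{equation}
Thus regularity for all $f$ can hold only if $n=2$, and regularity for all nonintegrable $f$ only if $n\le6$.

\medskip
Luo, Ye \& Zhou \cite{lyz} asked whether $u^*$ is regular in dimension two for all $f$, $c$ and $\Omega$. They proved it in the radial case, and in general domains under two further conditions on $f$, one of which is $\liminf_{t\to1}ff''/f'^2>0$. For $c=0$, the answer follows from the recent interior $C^{1,1}$ estimate of Figalli \& Franceschini \cite{ff} and the boundary estimate of \cite{cfrs}. We give a short proof that allows any advection.

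\begin{theorem}\label{t2d}
If $n=2$ and $f$ satisfies $(H)$, then $u^*$ is regular.
\end{theorem}

For $c=0$ and $F(1)=\infty$, Bruera \& Cabr\'e \cite{bc} reached dimension six under the Crandall--Rabinowitz type condition
\begin{equation}\label{CR}
\liminf_{t\to1^-}\frac{f(t)f''(t)}{f'(t)^2}>1,
\end{equation}
and they posed the problem of removing it. Peng \& Villegas \cite{pv} did so for radial solutions and left the general case open. The bounds on the singular set in \cite{ff} also need structural assumptions on the derivatives of $f$ to give regularity when $n\ge3$. Our main result solves this problem, with advection included.

\begin{theorem}\label{t6}
If $n\le6$, $f$ satisfies $(H)$ and $\int_0^1f=\infty$, then $u^*$ is regular.
\end{theorem}

Faster growth gives higher dimensions. In \cite{lyz}, regularity for $n<n_p$ is proved when $(1-t)f'(t)/f(t)$ converges to $p$. We need only a lower bound for $f$ along one sequence.

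\begin{theorem}\label{tp}
Let $p\in\{1,2\}\cup[3,\infty)$. Suppose that $f$ satisfies $(H)$ and
\begin{equation}\label{growth}
\limsup_{t\to1^-}\,(1-t)^pf(t)>0.
\end{equation}
Then $u^*$ is regular if $n<n_p$.
\end{theorem}

Theorems \ref{t6} and \ref{tp} come from interior estimates, which require neither convexity nor a boundary condition.

\begin{theorem}\label{tloc}
Let $0<a\le\infty$ and let $f\in C^2([0,a))$ be nonnegative and nondecreasing. Let $c$ be smooth with $\|c\|_{C^1(B_1)}\le K$, and let $u\in C^2(\overline B_1)$, $0\le u<a$, be a stable solution of
\begin{equation}\label{eq}
-\Delta u+c\cdot\nabla u=f(u)
\end{equation}
in $B_1\subset\R^n$.
\begin{itemize}
\item[(i)] If $n\le6$, then, with $C=C(K)$,
\[
\|\nabla u\|_{L^\infty(B_{1/2})}^2+\|F(u)\|_{L^\infty(B_{1/2})}\le C\|u\|_{L^1(B_1)}^2 .
\]
\item[(ii)] The estimate $\|u\|_{C^{0,\alpha}(B_{1/2})}\le C(K,\alpha)\|u\|_{L^1(B_1)}$ holds for some universal $\alpha>2/3$ if $n=7$, for some universal $\alpha>1/2$ if $n=8$, and for every $0<\alpha<\alpha_9=2\sqrt2-5/2$ if $n=9$.
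\end{itemize}
\end{theorem}

The bound on $F(u)$ was obtained in \cite{bc} for $c=0$ under \eqref{CR}. H\"older estimates with an unspecified exponent are in \cite{cfrs,e}, and the sharp radial estimates are due to Villegas \cite{v}.

\begin{remark}\rm
Example \eqref{np} shows that the dimensions in Theorems \ref{t2d}--\ref{tp} are optimal. Its minimal solutions show that both bounds in Theorem \ref{tloc}(i) fail for $n\ge7$ (take $p$ slightly larger than $1$), and that no exponent above $\alpha_9$ is possible for $n=9$. We do not reach the exponents $\alpha_7$ and $\alpha_8$ in (ii), and we do not know whether Theorem \ref{tp} holds for every $p>0$.
\end{remark}

The difficulty is to use stability without any information on $f''$. Suppose $c=0$ and put $V=f'(u)$. The method of \cite{cc,cfrs} inserts $y=|x|^{-\gamma}x\cdot\nabla u$ in $\int Vy^2\le\int|\nabla y|^2$. For weights more singular than the one in \cite{cfrs}, the tangential derivatives of $u$ then appear with the wrong sign. We use instead that the two operator inequalities $0\le V\le-\Delta$ imply
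\begin{equation}\label{idea}
\int Vy\,(-\Delta)^{-1}(Vy)\le\int Vy^2 .
\end{equation}
If $y$ is a weighted derivative of $u$, then $Vy$ is the same derivative of $-\Delta u$. So \eqref{idea} is a nonlocal quadratic inequality for $u$ in which $f$ does not occur. We apply it to the dilation field and to $n$ further fields, which for $n=6$ are the conformal fields $|x|^2e_j-2x_jx$. A suitable combination of the resulting forms is positive, as we check by separating variables.

\medskip
Section 2 develops this inequality and the weighted estimate that follows from it. Theorems \ref{t6}--\ref{tloc} are proved in Section 3, and Theorem \ref{t2d} in Section 4. Mean values are denoted by $\avg$. The letters $C$ and $\kappa$ stand for positive constants that may vary and never depend on the solution or on $\lambda$.

\section{Preliminaries}

We say that $u$ is \emph{admissible} in a ball if it satisfies the assumptions of Theorem \ref{tloc} in that ball. This property is preserved by restriction and by adding variables on which nothing depends. It is also preserved by the rescaling $u(x_0+rx)$ with $r\le1$, which turns $f$ into $r^2f$. Constants in estimates for admissible functions do not depend on $f$. Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ in $B_1$.

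The first lemma is standard; for \eqref{stab} see \cite{e}, and also \cite{cg}.

\begin{lemma}
A stable solution of \eqref{eq} satisfies, for every compactly supported Lipschitz function $\psi$,
\begin{equation}\label{stab}
\int f'(u)\psi^2\le\int\big|\nabla\psi+\tfrac12\psi c\big|^2 .
\end{equation}
If $u$ is admissible in $B_2$, then
\begin{gather}
\int_{B_1}f'(u)\Psi^2\le\int_{\R^n}|\nabla\Psi|^2+C\int_{B_2}\Psi^2,\qquad\forall\,\Psi\in C_c^\infty(\R^n),\label{stab2}\\
\int_{B_1}f(u)\le C\osc_{B_2}u,\qquad \int_{B_1}|\nabla u|^2\le C\|u\|_{L^\infty(B_2)}^2.\label{energy}
\end{gather}
\end{lemma}

\noindent{\bf Proof.} Multiply the inequality for $\varphi$ by $\psi^2/\varphi$ and put $\xi=\psi\nabla\varphi/\varphi$. This gives $\int f'(u)\psi^2\le\int[(2\nabla\psi+\psi c)\cdot\xi-|\xi|^2]$, hence \eqref{stab}. The right side of \eqref{stab} equals $\int[|\nabla\psi|^2+(\frac14|c|^2-\frac12{\rm div}\,c)\psi^2]$. Since $\int|\nabla(\chi\Psi)|^2=\int[\chi^2|\nabla\Psi|^2-\chi\Delta\chi\,\Psi^2]$, the choice $\psi=\chi\Psi$ gives \eqref{stab2}. Finally, with $\eta=\Delta\chi+{\rm div}(\chi c)$, the equation yields
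\[
\int\chi f(u)=-\int(u-u(0))\eta,\qquad \int\chi|\nabla u|^2=\int\chi uf(u)+\frac12\int u^2\eta,
\]
and \eqref{energy} follows.\qed

Near $\partial\Omega$ we rely on the following case of \cite[Theorem 1.1]{e}. \emph{Let $n\le9$ and let $g\in C^1(\R)$ be nonnegative, nondecreasing and convex. Let $u\in C^2(\overline\Omega)$ be a nonnegative stable solution of $-\Delta u+c\cdot\nabla u=g(u)$ that vanishes on $\partial\Omega$. Then $\|u\|_{C^{0,\gamma}(\overline\Omega)}\le C\|u\|_{L^1(\Omega)}$, where $\gamma=\gamma(n)>0$ and $C=C(\Omega,\|c\|_\infty)$.}

\begin{lemma}\label{bdry}
If $n\le9$ and $(H)$ holds, there is $\rho\in(0,1)$ such that $u_\lambda(x)\le1/2$ whenever ${\rm dist}(x,\partial\Omega)\le2\rho$ and $\lambda<\lambda^*$.
\end{lemma}

\noindent{\bf Proof.} Let $g=\lambda f$ on $[0,\max u_\lambda]$. Continue $g$ by its tangent line to the right, and by $\lambda f(0)e^{tf'(0)/f(0)}$ to the left. As $0\le u_\lambda<1$, the quoted theorem bounds $u_\lambda$ in $C^{0,\gamma}(\overline\Omega)$ uniformly in $\lambda$.\qed

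In the rest of this section, $6\le n\le9$, $u$ is admissible in $B_2$, and $0<\alpha<1$. By Schauder theory, $u\in C^3(\overline B_1)$. Write $x=e^t\theta$ with $(t,\theta)\in\R\times S^{n-1}$. We denote by $\ip{\cdot}{\cdot}$ the $L^2$ product on this cylinder, and gradients of functions of $(t,\theta)$ refer to its product metric. Put
\[
m=\frac{n-2}2,\qquad b=\alpha+m,\qquad d=2-\alpha,
\]
and define
\begin{gather*}
\cN=-\partial_t^2-\Delta_\theta+m^2,\qquad \cD=b^2+2b\partial_t-\cN,\\
\cB=e^t\big[(c\cdot\theta)(\partial_t+\alpha)+c\cdot\nabla_\theta\big].
\end{gather*}
The function $v=e^{-\alpha t}(u-u(0))$ satisfies
\begin{equation}\label{cyl}
-\cD v+\cB v=e^{(2-\alpha)t}f(u)\qquad\text{for }t\le0.
\end{equation}
Together with its derivatives up to order three, $v$ is $O(e^{(1-\alpha)t})$ as $t\to-\infty$. This justifies the integrations by parts below. Fix a smooth $\zeta(t)$ equal to $1$ for $t\le-1$ and to $0$ for $t\ge-1/2$, and set
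\[
w=\zeta v\in H^3(\R\times S^{n-1}),\qquad E=\int_{t<0}e^t\big(v^2+|\nabla v|^2\big).
\]
The next proposition is the localized form of \eqref{idea}.

\begin{proposition}\label{key}
Let $\beta$ be a smooth function and $X$ a smooth vector field on $S^{n-1}$. Put $Y=\beta(\partial_t+\alpha)+X$ and $Z=Y-2\beta$. Then
\[
\cS(Y):=\ip{\cN^{-1}Z\cD w}{Z\cD w}+\ip{Z\cD w}{Yw}\le CE,
\]
where $C$ depends only on $n$, $K$, $\beta$ and $X$.
\end{proposition}

\noindent{\bf Proof.} Let $W=e^{2t}f'(u)$ for $t<0$ and $W=0$ for $t\ge0$, and let $\cJ=\cN-W$. Apply \eqref{stab2} to $\Psi=|x|^{-m}\phi$, for which $\int|\nabla\Psi|^2dx=\ip{\cN\phi}\phi$. By density, and because $W\ge0$,
\begin{equation}\label{two}
-C\int_{t<1}e^t\phi^2\le\ip{\cJ\phi}\phi\le\ip{\cN\phi}\phi,\qquad\forall\,\phi\in H^1(\R\times S^{n-1}).
\end{equation}
Applying $Z$ to \eqref{cyl} gives $-Z\cD v+Z\cB v=WYv$. Hence $\cJ Yv=\cP v-Z\cB v$ for $t<0$, where
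\[
\cP:=\cN Y+Z\cD=[\cN,Y]+2\beta\cN+Z(b^2+2b\partial_t).
\]
The operator $\cP$ has order two, and its coefficients do not depend on $t$. For $y=\zeta Yv$ we obtain $\cJ y=\cP w+R$, with $R=R_1Yv+R_2v$ and
\[
R_1=-\zeta\cB-2\zeta'\partial_t-\zeta'',\qquad R_2=[\zeta,\cP]-\zeta[Y,\cB]+2\zeta\beta\cB .
\]
These two operators have order one and are supported in $\{t\le-1/2\}$. Their coefficients are bounded by $Ce^t$, and so are the first derivatives of the coefficients of $R_1$.

Let $\psi=\cN^{-1}\cP w$. Since $\cN\psi=0$ for $t>0$, $\psi$ and $\nabla\psi$ are $O(e^{-mt})$ as $t\to+\infty$. So $\tilde\psi=e^{t/2}\psi$ lies in $H^1$, and it solves $(\cN+\partial_t-\frac14)\tilde\psi=e^{t/2}\cP w$. Testing with $\tilde\psi$ and using $m\ge2$, we get
\begin{equation}\label{psi}
\|e^{t/2}\psi\|_{H^1}\le C\|e^{t/2}\cP w\|_{H^{-1}}\le CE^{1/2}.
\end{equation}
We claim that
\begin{equation}\label{err}
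|\ip Ry|+|\ip R\psi|+|\ip{\cP w}{y-Yw}|\le CE .
\end{equation}
In each term, one integration by parts removes the second derivatives of $v$. In the first, use $Yv\,\nabla Yv=\frac12\nabla(Yv)^2$. In the second, move the derivative in $R_1$ off $Yv$ and use \eqref{psi}. In the third, move one derivative onto $y-Yw=-\beta\zeta'v$, which is supported in $\{-1\le t\le-1/2\}$. This proves \eqref{err}.

Now use the left inequality of \eqref{two} for $y-\psi$ and the right one for $\psi$. With \eqref{psi} and \eqref{err},
\begin{align*}
-CE&\le\ip{\cJ y}y-2\ip{\cJ y}\psi+\ip{\cN\psi}\psi\\
&\le\ip{\cP w}{Yw-\cN^{-1}\cP w}+CE\\
&=-\ip{\cN Yw+Z\cD w}{\cN^{-1}Z\cD w}+CE=-\cS(Y)+CE,
\end{align*}
as required.\qed

We apply Proposition \ref{key} to the operators
\[
Y_0=\partial_t+\alpha,\qquad (Y_1,\dots,Y_n)=\nabla_\theta-A\theta(\partial_t+\alpha),
\]
where $A\in\{0,1\}$ and $\nabla_\theta$ is viewed as a vector of $\R^n$. Expand $w$ in a real orthonormal basis of spherical harmonics $\Phi$, and let $\hat w_\Phi(\tau)$ be the unitary Fourier transforms in $t$ of the coefficients. For $\Phi$ of degree $k$, put
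\begin{gather*}
s=\tau^2,\qquad\mu=k(k+2m),\qquad\nu=\mu-(n-1),\qquad N=s+\mu+m^2,\\
q=N-b^2,\qquad M=(N-1)^2+4s,\qquad I=q(\alpha d-s)-4bs .
\end{gather*}

\begin{lemma}\label{symbol}
We have
\[
\cS(Y_0)=\sum_\Phi\int_\R S_0|\hat w_\Phi|^2d\tau,\qquad\sum_{j=1}^n\cS(Y_j)=\sum_\Phi\int_\R S_1|\hat w_\Phi|^2d\tau,
\]
where
\begin{align*}
S_0&=\frac{q^2+4b^2s}N\,(d^2+s)+I,\\
S_1&=\frac{q^2+4b^2s}M\Big[\mu(N+n-1+4Ad)+A^2(d^2+s)(N-n+3)\Big]-\mu q+A^2I .
\end{align*}
\end{lemma}

\noindent{\bf Proof.} On $e^{i\tau t}\Phi$, the operators $\cN$, $\cD$ and $Y_0$ act as multiplication by $N$, $D=-q+2ib\tau$ and $z=\alpha+i\tau$. Since ${\rm Re}\,[(z-2)\bar zD]=I$, we obtain $S_0$.

The vector operators $(Y_j)$ and $(Z_j\cD)$ send $e^{i\tau t}\Phi$ to $e^{i\tau t}$ times
\[
\nabla_\theta\Phi-Az\Phi\theta\qquad\text{and}\qquad D(\nabla_\theta\Phi+\omega\Phi\theta),\quad\omega=A(2-z).
\]
The Hermitian product of these fields in $L^2(S^{n-1})$ has real part $-\mu q+A^2I$. To compute $\cN^{-1}$, put $\ell=k+m$ and
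\[
U_-=\nabla_\theta\Phi+k\Phi\theta,\qquad U_+=\nabla_\theta\Phi-(k+2m)\Phi\theta .
\]
These are the restrictions to the sphere of the gradients of the harmonic functions $|x|^k\Phi$ and $|x|^{-k-2m}\Phi$. The components of $U_\pm$ are therefore spherical harmonics of degree $k\pm1$ (with $U_-=0$ if $k=0$). So $\cN$ acts on $e^{i\tau t}U_\pm$ as $N_\pm=N+1\pm2\ell$, and $N_+N_-=M$.

The fields $U_-$ and $U_+$ are orthogonal to each other and to those built from other elements of the basis. Their squared norms are $2k\ell$ and $2(k+2m)\ell$, and
\[
2\ell\,(\nabla_\theta\Phi+\omega\Phi\theta)=(k+2m+\omega)U_-+(k-\omega)U_+ .
\]
The term containing $\cN^{-1}$ thus contributes $|D|^2$ times
\[
\frac{k|k+2m+\omega|^2}{2\ell N_-}+\frac{(k+2m)|k-\omega|^2}{2\ell N_+}
=\frac{\mu(N+1+2m+4\,{\rm Re}\,\omega)+|\omega|^2(N+1-2m)}M .
\]
This gives $S_1$.\qed

The symbol $S_0$ changes sign, but adding a multiple of $S_1$ restores positivity.

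\begin{lemma}\label{pos}
The inequality
\begin{equation}\label{coer}
S:=S_0+\tfrac29S_1\ge\kappa\,(1-\alpha+s+|\nu|),\qquad\forall\,s\ge0,\ k=0,1,2,\dots
\end{equation}
holds with some $\kappa>0$ in the following cases.
\begin{itemize}
\item[(a)] $n=6$, $A=1$, and every $\alpha<1$ close to $1$. Here $\kappa$ is independent of $\alpha$.
\item[(b)] $A=0$ and one of the following: $n=7$ and every $\alpha$ close to $2/3$; $n=8$ and every $\alpha$ close to $1/2$; $n=9$ and every $\alpha<\alpha_9$ close to $\alpha_9$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} Expanding with $N=q+b^2$ gives
\begin{equation}\label{NS0}
NS_0=2dq^2+\alpha db^2q-(b^2+4b)sq+4b^2s^2+4b^2(d^2-b)s .
\end{equation}
Likewise $MS_1$ is a polynomial in $(\alpha,s,\mu)$. Its degree in $(s,\mu)$ is at most three, because the two quartic terms $\pm(s+\mu)^3(\mu+A^2s)$ cancel. As $N\ge4$ and $M\ge(N-1)^2$, it follows that
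\begin{equation}\label{cont}
|\partial_\alpha S|\le CN\qquad\text{for }0\le\alpha\le1 .
\end{equation}

\medskip\noindent{\sl Case (a).} First evaluate the symbols at $\alpha=1$. Then $b=3$, $d=1$, $q=s+\nu$, $N=s+\nu+9$, $M=(s+\nu+8)^2+4s$, and
\begin{align*}
NS_0&=17s^2-(17\nu+63)s+2\nu^2+9\nu,\\
\tfrac14MS_1&=3s^3+(7\nu+36)s^2+(5\nu^2+148\nu+608)s+\nu^3-8\nu^2-64\nu .
\end{align*}
Collecting terms of equal degree, we find
\begin{equation}\label{quartic}
\begin{split}
9NMS={}&(s+\nu)^2(177s^2-121s\nu+26\nu^2)\\
&+(2997s^3+311s^2\nu-1013s\nu^2+377\nu^3)\\
&+(5908s^2-2236s\nu+1360\nu^2)+(7488s+576\nu).
\end{split}
\end{equation}
If $k\ge1$, then $\nu\ge0$, and each of the four homogeneous parts is positive unless $s=\nu=0$. Indeed, the two quadratic forms have negative discriminant, and $2997s^3+377\nu^3\ge1400s\nu^2$ by the arithmetic-geometric mean inequality. If $k=0$, then $\nu=-5$ and \eqref{quartic} equals
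\[
177s^4+1832s^3+3378s^2+1968s+245>0 .
\]
Hence $S\ge\kappa(s+|\nu|)$ at $\alpha=1$.

Now let $\alpha$ vary. At $s=\nu=0$ we have $q=9-(\alpha+2)^2$ and $S=q/9+O((1-\alpha)^2)$. Together with \eqref{quartic}, this shows that
\[
S=0,\qquad\partial_\alpha S=-\tfrac23,\qquad\partial_sS=\tfrac{13}9\qquad\text{at }(\alpha,s,\nu)=(1,0,0).
\]
So there is $s_0>0$ such that $S\ge\frac12(1-\alpha+s)$ when $k=1$ and $s,1-\alpha\in[0,s_0]$. If $k\ne1$ or $s\ge s_0$, then $S\ge\kappa N$ at $\alpha=1$. By \eqref{cont}, this persists with $\kappa/2$ for $\alpha$ close to $1$.

\medskip\noindent{\sl Case (b).} For $k=0$ we have $S_1=0$ and $D=z(z+2m)$. Thus $S=|z|^2(|h|^2/N-{\rm Re}\,h)$ with $h=(2-z)(z+2m)$. Here ${\rm Re}\,h=N+\varepsilon$, where $\varepsilon=n-1-(b-1)^2$ is positive because $\alpha<\alpha_n$. Therefore $S\ge\varepsilon(\alpha^2+s)$, which suffices.

Let $k\ge1$, so that $\nu\ge0$. By \eqref{cont}, it is enough to prove $S\ge\kappa N$ for $(n,\alpha)=(7,\frac23)$, $(8,\frac12)$ and $(9,\alpha_9)$. The identity $M=(N+n-1)(N-n+3)-4\mu$ gives
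\[
S_1\ge\mu\Big[\frac{q^2+4b^2s}{N-n+3}-q\Big].
\]
Consequently
\[
N(N-n+3)S\ge\Pi:=(N-n+3)NS_0+\tfrac29\mu N\big[4b^2s-(b^2-n+3)q\big].
\]
Insert \eqref{NS0}, $N=s+\nu+n^2/4$, $q=N-b^2$ and $\mu=\nu+n-1$. The cubic part of $\Pi$ has the factor $s+\nu$. Rounding the coefficients in the direction that decreases $\Pi$, we get
\[
\Pi\ge(s+\nu)(a_1s^2-a_2s\nu+a_3\nu^2)+\big[a_4s^2-(a_5\nu+a_6)s+a_7\nu^2+a_8\nu+a_9\big]
\]
with the values
\[
\begin{array}{cc|ccc|cccccc}
n&\alpha&a_1&a_2&a_3&a_4&a_5&a_6&a_7&a_8&a_9\\\hline
7&2/3&20&10&1.3&125&81&133&15&51&53\\
8&1/2&25&11&1.3&220&123&335&21&105&166\\
9&\alpha_9&32&13&1.4&362&182&743&27&181&388
\end{array}
\]
(the entry $32$ is exact). In each row $a_2^2<4a_1a_3$. For the bracket, the quantity $4a_4(a_7\nu^2+a_8\nu+a_9)-(a_5\nu+a_6)^2$ equals, respectively,
\[
939\nu^2+3954\nu+8811,\quad 3351\nu^2+9990\nu+33855,\quad 5972\nu^2-8364\nu+9775 .
\]
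Each of these has a positive lower bound for $\nu\ge0$, and hence so does the bracket. We conclude that $\Pi\ge\kappa N^3$, which gives $S\ge\kappa N$.\qed

Let $w^\perp$ denote $w$ minus its projection on the spherical harmonics of degree one.

\begin{proposition}\label{weighted}
For $n$ and $\alpha$ as in Lemma \ref{pos},
\[
Q:=\int\Big[(1-\alpha)w^2+w_t^2+(w^\perp)^2+|\nabla_\theta w^\perp|^2\Big]\le C\|u\|_{L^\infty(B_2)}^2 .
\]
When $n=6$, $C$ is independent of $\alpha$.
\end{proposition}

\noindent{\bf Proof.} For $k\ne1$, $|\nu|$ is comparable to $1+\mu$. So Proposition \ref{key} and Lemmas \ref{symbol} and \ref{pos} give $Q\le CE$.

Since $w=0$ for $t>0$, the identity $\int e^{t/2}w^2=-4\int e^{t/2}ww_t$ implies $\int e^{t/2}w^2\le16\int w_t^2$. On each sphere, $\int|\nabla_\theta w|^2\le\int[(n-1)w^2+|\nabla_\theta w^\perp|^2]$. Hence $\int e^{t/2}(w^2+|\nabla w|^2)\le CQ$. Splitting $E$ at $t=-T$, with $T\ge1$, we obtain
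\[
Q\le CE\le Ce^{-T/2}Q+C_T\|u-u(0)\|_{H^1(B_1)}^2 .
\]
As $Q$ is finite, it remains to fix $T$ large and to use \eqref{energy}.\qed

\section{Regularity for general $c$ and $\Omega$}

\subsection{Proof of Theorem \ref{tloc}}

If $n<6$, we add variables as in \cite{cfrs}. So we may assume $6\le n\le9$. In Steps 1 to 3, $u$ is admissible in $B_2$ and $U=\|u\|_{L^\infty(B_2)}$.

\medskip\noindent{\sl Step 1: the gradient for $n=6$.} For $t<-1$ we have $w=e^{(1-\alpha)t}(\nabla u(0)\cdot\theta+O(e^t))$, with a remainder independent of $\alpha$. Therefore
\[
\lim_{\alpha\uparrow1}\,(1-\alpha)\int w^2=\frac12\int_{S^5}(\nabla u(0)\cdot\theta)^2 .
\]
Let $\alpha\uparrow1$ in Proposition \ref{weighted} and use Fatou's lemma. With $v=(u-u(0))/|x|$, we obtain
\begin{equation}\label{lim}
|\nabla u(0)|^2+\int_{t<-1}\Big[v_t^2+(v^\perp)^2+|\nabla_\theta v^\perp|^2\Big]\le CU^2 .
\end{equation}

\medskip\noindent{\sl Step 2: the primitive for $n=6$.} Let $L=U+\|\nabla u\|_{L^\infty(B_1)}$. For $t<0$ we have $|v|+|\nabla v|\le CL$ and $|\cB v|\le CLe^t$. Equation \eqref{cyl} also holds for $\alpha=1$, with $\cD=\partial_t^2+6\partial_t+5+\Delta_\theta$. Since $u_t=e^t(v_t+v)$,
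\begin{align*}
\frac d{dt}\int_{S^5}F(u)={}&\int_{S^5}(\cB v-\cD v)(v_t+v)\\
={}&\int_{S^5}(v_t+v)\cB v-\int_{S^5}\big(5v_t^2+5v^2-|\nabla_\theta v|^2\big)\\
&-\frac d{dt}\int_{S^5}\Big(\frac12v_t^2+vv_t+\frac{11}2v^2-\frac12|\nabla_\theta v|^2\Big).
\end{align*}
Harmonics of degree one have eigenvalue $5$, so $v$ can be replaced by $v^\perp$ in $\int_{S^5}(5v^2-|\nabla_\theta v|^2)$. Integrating over $(-\infty,\log r)$ and using \eqref{lim}, we find
\[
F(u(0))\le\avg_{\partial B_r}F(u)+CL^2,\qquad\forall\,r\le1/e .
\]
Average this over $B_{1/e}$. Since $F(u)\le Uf(u)$, \eqref{energy} gives
\begin{equation}\label{F0}
F(u(0))\le CL^2 .
\end{equation}

\medskip\noindent{\sl Step 3: $n=7,8,9$.} Fix $\alpha$ as in Lemma \ref{pos}(b). Proposition \ref{weighted} gives
\[
\int_{B_{1/e}}|u-u(0)|^2|x|^{-n-2\alpha}dx\le CU^2 .
\]
Hence
\begin{equation}\label{camp}
\avg_{B_r}|u-u(0)|\le CUr^\alpha,\qquad\forall\,r\le1/e .
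\end{equation}

\medskip\noindent{\sl Step 4: conclusion.} Let $u$ be admissible in $B_1$, and put $\alpha=1$ if $n=6$. For every ball $B_r(x)\subset B_1$,
\begin{equation}\label{semi}
r^\alpha[u]_{C^{0,\alpha}(B_{r/2}(x))}\le C\|u\|_{L^\infty(B_r(x))}.
\end{equation}
For $n=6$, this is \eqref{lim} rescaled around each point of $B_{r/2}(x)$. For $n\ge7$ it follows in the same way from \eqref{camp}, because two points at a small distance $\delta$ satisfy
\[
|u(x_1)-u(x_2)|\le\avg_{B_\delta(x_1)}|u-u(x_1)|+2^n\avg_{B_{2\delta}(x_2)}|u-u(x_2)| .
\]
Choose $x\in B_1$ maximizing $(1-|x|)^nu(x)$, and let $r=(1-|x|)/2$. Then $u\le2^nu(x)$ in $B_r(x)$. For $0<\varepsilon<1/2$, \eqref{semi} yields
\[
u(x)\le C(\varepsilon r)^{-n}\|u\|_{L^1(B_1)}+C\varepsilon^\alpha u(x).
\]
Fixing $\varepsilon$ small, we get $\sup_{B_1}(1-|x|)^nu\le C\|u\|_{L^1(B_1)}$. By \eqref{semi} again,
\[
\|u\|_{C^{0,\alpha}(B_{3/4})}\le C\|u\|_{L^1(B_1)} .
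\]
This proves (ii) and the gradient bound in (i). The bound on $F(u)$ follows by applying \eqref{F0} to $u(x_0+x/8)$ for each $x_0\in B_{1/2}$.\qed

\subsection{Proof of Theorem \ref{t6}}

Suppose that $u^*$ is not regular, and let $x_\lambda$ be a maximum point of $u_\lambda$. Then $u_\lambda(x_\lambda)\to1$ as $\lambda\uparrow\lambda^*$. By Lemma \ref{bdry}, $B_{2\rho}(x_\lambda)\subset\Omega$ for $\lambda$ close to $\lambda^*$. Theorem \ref{tloc}(i), applied to $u_\lambda(x_\lambda+\rho x)$, gives
\[
\lambda\rho^2F\big(u_\lambda(x_\lambda)\big)\le C .
\]
Letting $\lambda\uparrow\lambda^*$, we get $\int_0^1f<\infty$, a contradiction.\qed

\subsection{Proof of Theorem \ref{tp}}

Since $\int_t^1f\ge(1-t)f(t)$, condition \eqref{growth} implies $\int_0^1f=\infty$. So Theorem \ref{t6} covers $n\le6$.

Let $7\le n<n_p$. Then $n\le9$, with $p\ge2$ if $n=7$ and $p\ge3$ if $n=8$. If $n=9$, then $2/(p+1)<\alpha_9$ by \eqref{an}. In each case, Theorem \ref{tloc}(ii) holds with some $\alpha>2/(p+1)$.

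Suppose that $u^*$ is not regular, and take $x_\lambda$ as above. For $\lambda$ close to $\lambda^*$ and $r\le\rho/4$, the oscillation of $u_\lambda$ in $B_{2r}(x_\lambda)$ is at most $C_1r^\alpha$. Apply the first estimate of \eqref{energy} to $u_\lambda(x_\lambda+rx)$. As $f$ is nondecreasing, we get, provided $C_1r^\alpha<1/2$,
\[
\lambda r^2f\big(u_\lambda(x_\lambda)-C_1r^\alpha\big)\le Cr^\alpha .
\]
Let $\lambda\uparrow\lambda^*$ and put $\sigma=C_1r^\alpha$. Then $\sigma^pf(1-\sigma)\le C\sigma^{p+1-2/\alpha}$, which tends to $0$ with $\sigma$. This contradicts \eqref{growth}.\qed

\section{Planar case}

In dimension two, points have zero capacity, so $f'(u_\lambda)$ has small mass in small balls. We combine this with the quadratic growth argument familiar from the obstacle problem. An argument of obstacle type also enters the proof of the Hessian estimate in \cite{ff}.

\subsection{Proof of Theorem \ref{t2d}}

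Suppose that $u^*$ is not regular, and let $u=u_\lambda$ with $\lambda$ close to $\lambda^*$. Place the origin at a maximum point of $u$, so that $B_{2\rho}\subset\Omega$ by Lemma \ref{bdry}. Put
\[
h=\lambda f(u),\qquad h_0=h(0)=\max h,\qquad V=\lambda f'(u).
\]
The function $z=u(0)-u$ is nonnegative and vanishes at $0$. It solves $\Delta z-c\cdot\nabla z=h$, with $0\le h\le h_0$. The inhomogeneous Harnack inequality gives $\sup_{B_r}z\le Ch_0r^2$ for $r\le\rho/2$. The interior gradient estimate in $B_{2|x|}$ then gives
\[
|\nabla u(x)|\le Ch_0|x|\qquad\text{for }|x|\le\rho/4
\]
(see \cite{gt} for both). Since $\nabla h=V\nabla u$, integration along rays yields, for $r\le\rho/4$,
\begin{equation}\label{mean}
h_0-\avg_{B_r}h\le\frac1{2\pi}\int_{B_r}\frac{|\nabla h|}{|x|}\le Ch_0\int_{B_r}V .
\end{equation}
In \eqref{stab}, take $\psi=\min\{1,\log(\rho/|x|)/\log(\rho/r)\}$ in $B_\rho$, extended by zero. With Poincar\'e's inequality,
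\[
\int_{B_r}V\le C\int_{B_\rho}|\nabla\psi|^2\le\frac C{\log(\rho/r)} .
\]
We can therefore fix $r$, independently of $\lambda$, so that the right side of \eqref{mean} is at most $h_0/2$. Applying \eqref{energy} to $u(rx)$, we conclude that
\[
\lambda f(\max u_\lambda)=h_0\le2\avg_{B_r}h\le Cr^{-2}.
\]
This is impossible, since $\max u_\lambda\to1$ as $\lambda\uparrow\lambda^*$ and $f$ blows up at $1$.\qed

\end{document}
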